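\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Exa}[theorem]{Example}
\newtheorem{Question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Oo}{\mathcal O}
\newcommand{\bs}{\mathcal{BS}}
\newcommand{\si}{{\underline s}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\widehat C}
\newcommand{\pC}{{}^p\widehat C}
\DeclareMathOperator{\Poin}{Poin}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

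\title{Lusztig varieties and characters of Hecke algebras in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Nigro expressed the induced characters of a Kazhdan--Lusztig basis element through the action of the Weyl group on the complex intersection cohomology of a regular semisimple Lusztig variety. We extend their theorem to coefficients in an arbitrary field, using parity sheaves and the $p$-canonical basis. No Lie type and no prime is excluded. The main step is a local invariant cycle theorem over the integers. We then determine the representation up to isomorphism at every good prime: it is a direct sum of Young modules, with multiplicities given by characters of the Hecke algebra. At every bad prime this description fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start with the theorem to be extended and with the objects that take over from its ingredients in positive characteristic. The new statements are collected in Section \ref{sec:results}.

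\subsection{The Hecke algebra and Lusztig varieties}
Let $G$ be a connected reductive complex group with maximal torus and Borel subgroup $T\subset B$, Weyl group $W$, simple reflections $S$ and flag variety $\B=G/B$. For $w\in W$, let $\Omega_w$ be the closure of the $G$-orbit $\Omega_w^\circ$ of $(B,\dot wB)\in\B\times\B$. The \emph{Lusztig variety} of $w$ and $X\in G$ is
\[
\Y_w(X)=\{x\in\B;\ (x,Xx)\in\Omega_w\}.
\]
A word $\si=(s_1,\dots,s_\ell)$ in $S$, reduced or not, gives the Bott--Samelson versions
\[
\bs_\si=\{(x_0,\dots,x_\ell)\in\B^{\ell+1};\ (x_{i-1},x_i)\in\Omega_{s_i}\},\qquad
\Y_\si(X)=\{x\in\bs_\si;\ x_\ell=Xx_0\}.
\]

Let $H$ be the Hecke algebra of $W$ over $\Z[q^{\pm1}]$, with $T_s^2=(q-1)T_s+q$. We write $\hC_w=q^{\ell(w)/2}C'_w$ for its Kazhdan--Lusztig basis, and put $\hC_\si=(1+T_{s_1})\cdots(1+T_{s_\ell})$. For $J\subset S$ let $T_J=\sum_{u\in W_J}T_u$. The \emph{induced character} $\chi^J(a)$ is the trace of right multiplication by $a$ on $T_JH$. For a graded free module $M$ we set $\Poin(M)=\sum_i\rk(M^i)\,q^{i/2}$.

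\begin{theorem}[Abreu--Nigro \cite{AN}]\label{thm:AN}
Let $G$ be semisimple and simply connected, and let $X$ be regular semisimple. Then $W$ acts by monodromy on $IH^*(\Y_w(X),\C)$, and
\[
\Poin\big(IH^*(\Y_w(X),\C)^{W_J}\big)=\chi^J(\hC_w)\qquad\text{for all }J\subset S.
\]
\end{theorem}

The case of codominant permutations is the Shareshian--Wachs conjecture on Hessenberg varieties, proved in \cite{BC,GP}. Outside type $A$ the invariants of the groups $W_J$ do not determine a representation. Let $\tau$ be the $\Z[q^{\pm1}]$-linear map on $H$ that sends $\hC_w$ to the graded character of $IH^*(\Y_w(X),\C)$. Trinh \cite{Trinh} and Brosnan--Hong--Lee \cite{BHL} deduced from Lusztig's work on character sheaves \cite{Lus} that, for every $G$,
\begin{equation}\label{eq:tau}
\tau(a)=\sum_{\chi,\psi\in\operatorname{Irr}W}\{\chi,\psi\}\,\psi_q(a)\,\chi .
\end{equation}
Here $\{\,,\}$ is Lusztig's nonabelian Fourier pairing, and $\psi_q$ is the Hecke algebra character deforming $\psi$. This settles the case of coefficients of characteristic $0$.

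\subsection{Other coefficients}
These results rest on the decomposition theorem. So does the palindromicity criterion of Brosnan--Chow \cite{BC}, by which Abreu and Nigro identify the $W_J$-invariants with the cohomology of a degenerate fibre. Neither tool is available over $\Z$ or $\mathbb F_p$. The closest integral statement we know of is due to Abe--Zeng \cite{AZ}: in type $A$, the integral cohomology of the Peterson variety is the invariant subring of that of the permutohedral variety.

Over a field $k$ of characteristic $p$ we replace the intersection complex of $\Omega_w$ by the \emph{parity sheaf} $\E_w$ \cite{Soe,JMW}. Its stalks define the \emph{$p$-canonical basis} $\pC_w$ of $H$ \cite{JW}. For $X$ regular semisimple we pull $\E_w$ back along $x\mapsto(x,Xx)$ and put
\[
M_w(k)=H^*(\Y_w(X),\E_w).
\]
If $p=0$, then $\pC_w=\hC_w$ and $M_w(k)=IH^*(\Y_w(X),k)$. If $\Omega_w$ is smooth, then $\pC_w=\hC_w$ and $M_w(k)=H^*(\Y_w(X),k)$ for every $p$.

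\begin{Exa}
Let $G=Sp_4$, and let $w=sts$ be the element of length $3$ with singular Schubert variety. This variety is a $\mathbb P^1$-bundle over a quadric cone, whose link is $\mathbb{RP}^3$. So the intersection complex over $\mathbb F_2$ has Euler characteristic $0$ at all the torus-fixed points of $\Y_w(X)$. Hence $IH^*(\Y_w(X),\mathbb F_2)$ has Euler characteristic $0$, and Theorem \ref{thm:AN} is false for it. The parity sheaf has ${}^2\hC_w=(1+T_s)(1+T_t)(1+T_s)$. Theorem \ref{thm:main} below gives $\Poin(M_w(\mathbb F_2)^W)=(1+q)^3$, against $(1+q)(1+q+q^2)$ over $\C$.
\end{Exa}

\subsection{Young modules}
A modular representation is not determined by its composition factors, so a full answer has to name indecomposable modules. Let $k$ be algebraically closed of characteristic $p>0$. A \emph{Young module} for $W$ is an indecomposable summand $Y$ of some permutation module $k[W/W_J]$. It lifts to a summand of the same permutation module over the Witt ring of $k$, and we write $\chi_Y$ for the ordinary character of this lift.

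For $S_n$ the Young modules $Y^\lambda$ are indexed by partitions. The multiplicity of $Y^\lambda$ in $k[S_n/S_\mu]$ is the dimension of the $\mu$-weight space of the simple $GL_n(k)$-module $L(\lambda)$ \cite{James}. We view $\ch L(\lambda)$ as a symmetric function. For $a\in H$ we put $\ch(a)=\sum_\lambda\chi^\lambda(a)s_\lambda$, where the $\chi^\lambda$ are the irreducible characters.

A prime is \emph{bad} for $G$ if it is bad for a simple factor, and \emph{good} otherwise. Type $A$ has no bad primes. The bad primes are $2$ in types $B$, $C$, $D$; they are $2,3$ in types $G_2$, $F_4$, $E_6$, $E_7$; and they are $2,3,5$ in type $E_8$.

\subsection{Results}\label{sec:results}
Let $L_J$ be the standard Levi subgroup of $J$. We write $X_J$ for a regular element of $B$ whose semisimple part has connected centralizer $L_J$. A cohomology class on the fibre over $X_J$ extends to the nearby regular semisimple fibres. This defines the \emph{local invariant cycle map} $\rho$ (see Section \ref{sec:monodromy}).

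\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group and $k$ a field of any characteristic $p\geq0$. For every $w\in W$, the space $M_w(k)$ vanishes in odd degrees and its monodromy factors through $W$. For every $J\subset S$, the map $\rho$ is an isomorphism $H^*(\Y_w(X_J),\E_w)\cong M_w(k)^{W_J}$, and
\[
\Poin\big(M_w(k)^{W_J}\big)=\chi^J(\pC_w).
\]
\end{theorem}

Theorem \ref{thm:AN} is the case $p=0$. The next theorem describes the whole module, and shows that its hypothesis on $p$ cannot be weakened.

\begin{theorem}\label{thm:young}
Let $k$ be algebraically closed of characteristic $p>0$. The following are equivalent.
\begin{enumerate}
\item The prime $p$ is good for $G$.
\item For every $w\in W$, the $kW$-module $M_w(k)$ is a direct sum of Young modules.
\end{enumerate}
In this case the characters $\chi_Y$ are linearly independent, and the graded multiplicities $m_{Y,w}(q)$ of the Young modules in $M_w(k)$ are determined by
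\[
\sum_Y m_{Y,w}(q)\,\chi_Y=\tau(\pC_w).
\]
For $W=S_n$ this reads $m_{Y^\lambda,w}(q)=\langle\ch(\pC_w),\ch L(\lambda)\rangle$.
\end{theorem}

Together with \eqref{eq:tau}, this computes $M_w(k)$ up to isomorphism from the Hecke algebra characters of $\pC_w$. Theorem \ref{thm:main} comes from the following integral statement.

\begin{theorem}\label{thm:integral}
Let $\si$ be a word in $S$, let $J\subset S$, and let $X$ be regular semisimple.
\begin{enumerate}
\item The group $H^*(\Y_\si(X_J),\Z)$ is free, with Poincar\'e polynomial $\chi^J(\hC_\si)$.
\item For every commutative ring $A$, the map $\rho$ is a ring isomorphism
\[
H^*(\Y_\si(X_J),A)\cong H^*(\Y_\si(X),A)^{W_J}.
\]
The same holds for $\Y_w$ in place of $\Y_\si$ when $\Omega_w$ is smooth.
\item Let $X_0$ be a regular element such that the connected centralizer of its semisimple part is not a Levi subgroup. Then for some reduced word the map $\rho$ at $X_0$ is not injective, even over $\Q$.
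\end{enumerate}
\end{theorem}

Item (1) is due to Abreu and Nigro, as is item (2) for $\Y_\si$ and $A=\C$. Our proof of (2) is direct. Each cell of $\Y_\si(X_J)$ deforms smoothly with $X_J$, and this makes $\rho$ injective. The leading term of an invariant class must be indexed by one of these cells, and this makes $\rho$ surjective. In particular we obtain a new proof of Theorem \ref{thm:AN} that does not use palindromicity.

For Theorem \ref{thm:young}, we note that the isomorphism class of the cohomology, as a lattice with an action of $W$, is a trace on $H$. This settles type $A$. For the other types we restrict to a parabolic subgroup of type $A$ that contains a Sylow $p$-subgroup.

\subsection{Outline}
Sections \ref{sec:parity} and \ref{sec:hecke} recall what we need about parity sheaves and induced characters. Section \ref{sec:paving} studies the cells of $\Y_\si(X)$ as $X$ varies in $B$, and Section \ref{sec:monodromy} applies this to invariant cycles. Section \ref{sec:young} concerns Young modules for Weyl groups, and Section \ref{sec:lattices} compares them with the cohomology. The main theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:questions} states what is left open.

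\section{Parity sheaves}\label{sec:parity}

Let $\Bbbk$ be a field of characteristic $p$, or a complete discrete valuation ring with residue field of characteristic $p$. All functors are derived. For a $G$-equivariant complex $F$ on $\B\times\B$ whose stalks are free and lie in even degrees, put
\[
h(F)=\sum_{z\in W}\Poin\big(H^*(F)_{(B,\dot zB)}\big)\,T_z\in H.
\]
Let $\pi_\si\colon\bs_\si\to\B\times\B$ be the map $x\mapsto(x_0,x_\ell)$. We use the following results from \cite[Sections 2 and 4.1]{JMW}; see also \cite{Soe,JW}.

\begin{proposition}\label{prop:parity}
There are indecomposable $G$-equivariant complexes $\E_w$ of $\Bbbk$-modules on $\B\times\B$ with the following properties.
\begin{enumerate}
\item The complex $\E_w$ is supported on $\Omega_w$ and restricts to the constant sheaf $\Bbbk$, in degree $0$, on $\Omega_w^\circ$. Its stalks are free and lie in even degrees.
\item For every word $\si$, the complex $\pi_{\si*}\Bbbk$ is a direct sum of even shifts of the $\E_z$, and $h(\pi_{\si*}\Bbbk)=\hC_\si$.
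\item The formation of $\E_w$ commutes with passage to the residue field.
\item If $\Omega_w$ is smooth, then $\E_w$ is its constant sheaf. Over a field of characteristic $0$, it is a shift of the intersection complex of $\Omega_w$.
\end{enumerate}
\end{proposition}

By definition $\pC_w=h(\E_w)$. These elements form a basis of $H$, and the elements $\hC_\si$ span $H$.

Let $\iota\colon G\times\B\to\B\times\B$ be the smooth map $(X,x)\mapsto(x,Xx)$, and let $K_w$ be the direct image of $\iota^*\E_w$ on $G$. Its stalk at $X$ computes $H^*(\Y_w(X),\E_w)$. The base change of $\bs_\si$ along $\iota$ is a smooth variety $\Y_\si$ of dimension $\dim G+\ell$. It has a projective map $f\colon\Y_\si\to G$ with fibres $\Y_\si(X)$. By proper base change,
\begin{equation}\label{eq:decomp}
\hC_\si=\sum_z n_z(q)\,\pC_z\quad\text{implies}\quad f_*\Bbbk\cong\bigoplus_z K_z^{\oplus n_z(q)},
\end{equation}
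where $q$ stands for the shift $[-2]$. If $\si$ is a reduced word for $w$, then $n_w=1$.

The superscript $rs$ denotes the regular semisimple locus. The next lemma is known \cite{AN,BHL}.

\begin{lemma}\label{lem:transverse}
For $X\in G^{rs}$, the graph of $X$ in $\B\times\B$ is transverse to all $G$-orbits. In particular, $f$ is smooth over $G^{rs}$.
\end{lemma}

\begin{proof}
We may take $X\in T$. The set of points of $\B$ at which transversality fails is closed and $T$-stable. It contains no $T$-fixed point $x$, because $X-1$ is invertible on $T_x\B$. So it is empty. As $\pi_\si$ is $G$-equivariant, it is transverse to the graph. Hence the scheme $\Y_\si(X)$ is smooth of dimension $\ell$.
\end{proof}

By transversality, $M_w(k)=IH^*(\Y_w(X),k)$ when $k$ has characteristic $0$.

\section{Induced characters of Hecke algebras}\label{sec:hecke}

Fix a word $\si=(s_1,\dots,s_\ell)$, and write $\alpha_s$ for the simple root of $s\in S$. A \emph{gallery} is a sequence $\gamma=(w_0,\dots,w_\ell)$ in $W$ with $w_i\in\{w_{i-1},w_{i-1}s_i\}$. It is \emph{closed} if $w_\ell=w_0$. We order galleries by the Bruhat order in each coordinate, and let $W$ act on them by left multiplication. For $1\le i\le\ell$ put
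\[
\beta_i=\beta_i(\gamma)=-w_i(\alpha_{s_i}),\qquad d(\gamma)=|\{i;\ \beta_i>0\}|.
\]
Thus $\beta_i>0$ exactly when $w_i$ is the larger of $w_{i-1}$ and $w_{i-1}s_i$.

\begin{Def}
A simple reflection $s$ is a \emph{descent} of the closed gallery $\gamma$ if $sw_0<w_0$ and $\beta_i\neq\alpha_s$ for all $i$. A closed gallery is \emph{$J$-good} if it has no descent in $J$.
\end{Def}

\begin{lemma}\label{lem:descent}
If $s$ is a descent of $\gamma$, then $sw_i<w_i$ and $\beta_i\neq\pm\alpha_s$ for all $i$.
\end{lemma}

\begin{proof}
We go backwards from $w_\ell=w_0$. Suppose that $w_i^{-1}\alpha_s<0$. Then $w_i^{-1}\alpha_s\ne\alpha_{s_i}$, that is, $\beta_i\neq-\alpha_s$. Since $\beta_i\neq\alpha_s$, the negative root $w_i^{-1}\alpha_s$ differs from $-\alpha_{s_i}$, so $s_i$ keeps it negative. Hence $w_{i-1}^{-1}\alpha_s<0$.
\end{proof}

The following formula and its proof are those of \cite{AN}, put in the language of galleries.

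\begin{proposition}\label{prop:count}
We have $\chi^J(\hC_\si)=\sum_\gamma q^{d(\gamma)}$, where $\gamma$ runs over the $J$-good galleries.
\end{proposition}

\begin{proof}
Let $b\in\{0,1\}^\ell$. Put $\phi_i(w)=\max(w,ws_i)$ if $b_i=1$, and $\phi_i(w)=\min(w,ws_i)$ if $b_i=0$. Let $\phi_b=\phi_\ell\circ\dots\circ\phi_1$. A closed gallery is the same as a pair $(b,w_0)$ with $\phi_b(w_0)=w_0$, and then $d(\gamma)=|b|=\sum b_i$.

Let ${}^JW$ be the set of minimal representatives of $W_J\backslash W$. For $v\in{}^JW$, either $vs_i\in{}^JW$ or $vs_i\in W_Jv$. So $\phi_i$ maps the coset $W_Jv$ into a single coset, say $W_Jv'$ if $b_i=0$ and $W_Jv''$ if $b_i=1$. The basis $e_v=q^{-\ell(v)}T_JT_v$ of $T_JH$ satisfies $e_v(1+T_{s_i})=e_{v'}+qe_{v''}$. Therefore $\chi^J(\hC_\si)$ is the sum of $q^{|b|}$ over all pairs consisting of $b$ and a $\phi_b$-stable coset. We must show that such a coset contains exactly one fixed point $w$ for which $(b,w)$ is $J$-good.

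Let $sw<w$. If $w\alpha_{s_i}=\pm\alpha_s$, then $\phi_i(sw)=\phi_i(w)$. Otherwise $\phi_i(sw)=s\phi_i(w)<\phi_i(w)$. So $\phi_b$ either collapses the pair $sw<w$ or sends it to the pair $s\phi_b(w)<\phi_b(w)$. In particular $\phi_b$ preserves the left weak order. Moreover, if $w$ is fixed, Lemma \ref{lem:descent} shows that $sw$ is fixed exactly when $s$ is a descent of $(b,w)$.

Let $W_Jv$ be stable. The sequence $v,\phi_b(v),\phi_b^2(v),\dots$ increases to a fixed point $w^*$ lying below all other fixed points of the coset. Hence $(b,w^*)$ is $J$-good. If $w$ is another fixed point of the coset, join $w^*$ to $w$ by a saturated chain. Its ends are fixed, so no step is collapsed, and therefore the whole chain is fixed. Its last step gives a descent of $(b,w)$ in $J$.
\end{proof}

\begin{Exa}
Let $W=S_3$ and $\si=(s_1,s_2)$. The closed galleries are the six constant ones. The $S$-good ones are those at $e$, $s_1$, $s_2$ and $s_1s_2s_1$. They give $1+2q+q^2=\chi^S(\hC_\si)$.
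\end{Exa}

\section{Paving the variety $\Y_\si(X_J)$}\label{sec:paving}

Let $U$ be the unipotent radical of $B$, with root subgroups $U_\beta$, and let $U^-$ be its opposite. Put $U^w=U\cap\dot wU^-\dot w^{-1}$ and $U_w=U\cap\dot wU\dot w^{-1}$. Let $a_s\colon U\to\C$ be the homomorphism given by the coordinate on $U_{\alpha_s}$.

The $T$-fixed points of $\bs_\si$ are the galleries. For $X\in T^{rs}$, those of $\Y_\si(X)$ are the closed galleries. The variety $\bs_\si$ is an iterated $\mathbb P^1$-bundle over $\B$ whose $i$-th fibre has weight $\beta_i$ at $\gamma$. By Lemma \ref{lem:transverse}, the tangent weights of $\Y_\si(X)$ at $\gamma$ are therefore $\beta_1,\dots,\beta_\ell$.

Let $C_\gamma=\bs_\si\cap\prod_iB\dot w_iB/B$. These are the usual cells of $\bs_\si$ \cite{Gau,AN}, and their union over any lower set of galleries is closed. The line $\overline{\dot w_iB\dot s_iB}/B$ meets $B\dot w_iB/B$ in $U_{\beta_i}\dot w_iB$ if $\beta_i>0$, and in the point $\dot w_iB$ otherwise. So $C_\gamma$ is an affine space, with coordinates
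\[
x_i=u_0u_1\cdots u_i\,\dot w_iB,\qquad u_0\in U^{w_0},\quad u_i\in U_{\beta_i}\text{ if }\beta_i>0,\quad u_i=1\text{ if }\beta_i<0.
\]

For $X\in B$, the set $C_\gamma(X)=C_\gamma\cap\Y_\si(X)$ is empty unless $\gamma$ is closed. For closed $\gamma$, these sets are the fibres of the projection to $B$ of
\[
\mathcal C_\gamma=\{(X,x)\in B\times C_\gamma;\ x_\ell=Xx_0\}.
\]
The stabilizer of $\dot w_0B$ in $B$ is $TU_{w_0}$. Hence $\mathcal C_\gamma\cong C_\gamma\times T\times U_{w_0}$ through
\begin{equation}\label{eq:X}
X=u_0u_1\cdots u_\ell\,t'u'\,u_0^{-1},\qquad t'\in T,\ u'\in U_{w_0}.
\end{equation}
In particular $\mathcal C_\gamma$ is smooth of dimension $\dim B+d(\gamma)$.

After conjugation by $T$ we may assume that $X_J=tu_J$. Here $t\in T$ has connected centralizer $L_J$, and $u_J\in U\cap L_J$ satisfies $a_s(u_J)=1$ for all $s\in J$. Abreu and Nigro pave $\Y_\si(X_J)$ by solving the equations of $C_\gamma(X_J)$. We need the behaviour of these cells in a family, and we get it from homogeneity, in the spirit of \cite{DLP}.

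\begin{proposition}\label{prop:cells}
The set $C_\gamma(X_J)$ is nonempty exactly when $\gamma$ is $J$-good. In that case it is smooth and contractible of dimension $d(\gamma)$, and $\mathcal C_\gamma\to B$ is smooth along it.
\end{proposition}

\begin{proof}
Let $O=\{tu;\ u\in U,\ a_s(u)=1\text{ for all }s\in J\}$. This is an affine space of dimension $\dim U-|J|$. It is stable under conjugation by $U$, because $\alpha_s(t)=1$ for $s\in J$. The centralizer of $X_J$ in $U$ is that of the regular unipotent element $u_J$ in $U\cap L_J$, and so has dimension $|J|$. Orbits of unipotent groups on affine varieties are closed, so $O$ is the $U$-orbit of $X_J$.

By \eqref{eq:X}, the scheme-theoretic preimage of $O$ in $\mathcal C_\gamma$ is defined by $t'=t$ and
\[
a_s(u_1)+\dots+a_s(u_\ell)+a_s(u')=1\qquad(s\in J).
\]
These are linear equations in disjoint sets of coordinates. The left side vanishes identically exactly when no $\beta_i$ equals $\alpha_s$ and $U_{\alpha_s}\not\subset U_{w_0}$, that is, when $s$ is a descent of $\gamma$. So the preimage is empty unless $\gamma$ is $J$-good, and otherwise it is an affine space of dimension $\dim O+d(\gamma)$.

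In the latter case the preimage is a $U$-homogeneous fibre bundle over $O$ with fibre $C_\gamma(X_J)$. Its base and total space are affine spaces. Hence the fibre is a smooth scheme of dimension $d(\gamma)$, and it is contractible by the homotopy sequence. Since $d(\gamma)=\dim\mathcal C_\gamma-\dim B$, the map $\mathcal C_\gamma\to B$ is smooth along this fibre.
\end{proof}

\begin{corollary}\label{cor:basis}
The group $H_*(\Y_\si(X_J),\Z)$ is free on the classes of the closures of the $C_\gamma(X_J)$, for $\gamma$ a $J$-good gallery. The same holds for the union of the cells in any lower set.
\end{corollary}

\begin{proof}
By Poincar\'e duality, the Borel--Moore homology of $C_\gamma(X_J)$ is $\Z$, in degree $2d(\gamma)$. So the long exact sequences of the filtration by cells break into short ones.
\end{proof}

Now let $J=\emptyset$, so that $X\in T^{rs}$. Put $R=H_T^*(pt,\Z)$ and $\mathcal M=H^*_T(\Y_\si(X),\Z)$. Write $\xi(\gamma)\in R$ for the restriction of $\xi\in\mathcal M$ to the fixed point $\gamma$.

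\begin{corollary}\label{cor:flowup}
The $R$-module $\mathcal M$ has a homogeneous basis $\xi_\gamma$, indexed by the closed galleries, such that
\[
\xi_\gamma(\delta)=0\ \text{ unless }\delta\geq\gamma,\qquad \xi_\gamma(\gamma)=\prod_{\beta_i>0}\beta_i.
\]
The images $\bar\xi_\gamma$ form a basis of $H^*(\Y_\si(X),\Z)$.
\end{corollary}

\begin{proof}
The compactly supported equivariant cohomology of $C_\gamma(X)$ is free over $R$ on the class of the point $\gamma$. This class restricts at $\gamma$ to the product of the tangent weights of $C_\gamma(X)$. By \eqref{eq:X} and the smoothness of $\mathcal C_\gamma\to B$, these weights are the positive $\beta_i$. Extend the class by zero to the closed union of $C_\gamma(X)$ and the $C_\delta(X)$ with $\delta\not\geq\gamma$. Since all groups involved lie in even degrees, it lifts to $\Y_\si(X)$, and the lifts form bases as stated.
\end{proof}

\section{The monodromy action and invariant cycles}\label{sec:monodromy}

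\subsection{The action of $W$}
As $X$ varies in $T^{rs}$, the groups $\mathcal M$ form a local system. By Corollary \ref{cor:flowup} it embeds in the constant local system $\bigoplus_\gamma R$, so it is constant. Hence so is the local system $H^*(\Y_\si(X),\Z)$. We call its value $M_\si$, and put $M_\si(A)=A\otimes M_\si$. The normalizer of $T$ acts on the family over $T^{rs}$, with $T$ acting trivially on cohomology. We obtain actions of $W$ on $\mathcal M$ and $M_\si$, given by the formula of Tymoczko's dot action \cite{Tym}:
\begin{equation}\label{eq:dot}
(\sigma\xi)(\sigma\gamma)=\sigma(\xi(\gamma)).
\end{equation}

Consider the smooth variety $\widetilde G=\{(X,x)\in G\times\B;\ Xx=x\}$. Its open subset $\widetilde G^{rs}\cong G/T\times T^{rs}$ is a Galois cover of $G^{rs}$ with group $W$. At a point $(X,x)=(gtg^{-1},gB)$ of this cover, translation by $g$ identifies $H^*(\Y_\si(X),A)$ with $M_\si(A)$. The identification is locally constant, and a deck transformation changes it by the action \eqref{eq:dot}. Thus the monodromy over $G^{rs}$ factors through this action, as in \cite{BC,AN} for $A=\C$.

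By \eqref{eq:decomp}, the same holds for the summand $M_w(\Bbbk)=H^*(\Y_w(X),\E_w)$, and
\begin{equation}\label{eq:decompM}
M_\si(\Bbbk)\cong\bigoplus_z M_z(\Bbbk)^{\oplus n_z(q)}
\end{equation}
as graded $\Bbbk W$-modules.

\subsection{Local invariant cycle map}
Let $X_0\in B$. A class in $H^*(\Y_\si(X_0),A)$ extends to the preimage of a neighbourhood of $X_0$. It therefore gives an element of $M_\si(A)$ for each point of $\widetilde G^{rs}$ near $(X_0,B)$. This element does not depend on the point, because a proper subvariety does not disconnect a connected complex manifold. We obtain a ring homomorphism
\[
\rho\colon H^*(\Y_\si(X_0),A)\to M_\si(A).
\]
It is the generization map of the cohomology sheaves of $f_*A$, so it respects the decomposition \eqref{eq:decomp}.

\begin{proposition}\label{prop:injective}
For $X_0=X_J$, the map $\rho$ is injective and its image lies in $M_\si(A)^{W_J}$.
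\end{proposition}

\begin{proof}
Choose a regular cocharacter $\mu$ of $T$ and put $X(z)=\mu(z)X_J\in B\cap L_J$. This element is regular semisimple for $z\ne1$ close to $1$. Its fixed points on the flag variety $L_JB/B$ form one orbit of the group $W_J$ of deck transformations. As $z\to1$ they all tend to $B$, because $B$ is the only fixed point of $X_J$ on this compact variety. Computing $\rho$ at each of them shows that its image is $W_J$-invariant.

Let $\gamma$ be $J$-good. By Proposition \ref{prop:cells}, the pullback of $\mathcal C_\gamma$ to the curve $z\mapsto X(z)$ is smooth over the curve along $C_\gamma(X_J)$. Take its irreducible component through $C_\gamma(X_J)$, and let $Z^\gamma$ be the closure of that component in the pullback of $\Y_\si$. Then $Z^\gamma$ is flat and proper over the curve. Its fibre $Z^\gamma_1$ lies in $\bigcup_{\delta\le\gamma}C_\delta(X_J)$ and contains $C_\gamma(X_J)$ with multiplicity one. By Corollary \ref{cor:basis}, the classes $[Z_1^\gamma]$ form a basis of $H_*(\Y_\si(X_J),\Z)$.

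For $z$ close to $1$, the cycles $Z^\gamma_z$ and $Z_1^\gamma$ are homologous over a small disc around $1$. So $\langle\rho(\eta),[Z^\gamma_z]\rangle=\langle\eta,[Z^\gamma_1]\rangle$ for every class $\eta$. Hence $\rho(\eta)=0$ forces $\eta=0$.
\end{proof}

\begin{proposition}\label{prop:leading}
Let $m=\sum_\delta m_\delta\bar\xi_\delta\in M_\si(A)^{W_J}$, and let $\gamma$ be minimal with $m_\gamma\neq0$. Then $\gamma$ is $J$-good.
\end{proposition}

\begin{proof}
Suppose that $s\in J$ is a descent of $\gamma$, and let $I$ be the set of closed galleries $\delta\le\gamma$. By Lemma \ref{lem:descent} we have $sw_i<w_i$ for all $i$. So $s\gamma<\gamma$, and $I$ is stable under $s$ by the lifting property of the Bruhat order. By triangularity, the span $\mathcal K\subset\mathcal M$ of the $\xi_\delta$ with $\delta\notin I$ is the set of classes vanishing at all points of $I$. Hence $\mathcal K$ is stable under $s$.

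By \eqref{eq:dot}, the class $s\xi_\gamma$ vanishes at every point of $I$ except $s\gamma$. No $\beta_i(\gamma)$ equals $\pm\alpha_s$, so $\beta_i(s\gamma)=s\beta_i(\gamma)$ has the same sign as $\beta_i(\gamma)$. Therefore
\[
(s\xi_\gamma)(s\gamma)=\prod_{\beta_i(\gamma)>0}s\beta_i(\gamma)=\xi_{s\gamma}(s\gamma).
\]
By triangularity again, $\xi_{s\gamma}$ has coefficient $1$ in $s\xi_\gamma$. Now $m$ is congruent to $m_\gamma\bar\xi_\gamma$ modulo the span of the image of $\mathcal K$. So the coefficient of $\bar\xi_{s\gamma}$ is $0$ in $m$ and $m_\gamma$ in $sm$. This contradicts $sm=m$.
\end{proof}

\subsection{The other regular elements}
A \emph{Coxeter word} of $J$ lists each element of $J$ once. For such a word the closed galleries are the constant ones $w\in W$, and $d(w)$ is the number of right descents of $w$ in $J$. If $J=S$, only one closed gallery has $d=0$, so $\Y_\si(X)$ is connected for $X\in G^{rs}$. We use a superscript $L$ for the objects attached to a Levi subgroup $L$.

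\begin{proposition}\label{prop:nonlevi}
Let $X_0$ be regular, and suppose that the connected centralizer $G_0$ of its semisimple part is not a Levi subgroup. Then $\rho$ is not injective over $\Q$ for a Coxeter word of some $J\subset S$.
\end{proposition}

\begin{proof}
Let $L\supsetneq G_0$ be the centralizer of the connected centre of $G_0$. We may assume that $L=L_J$ and $X_0\in B\cap L$. Let $P_J=L_JB$, and let $\si=(s_1,\dots,s_r)$ be a Coxeter word of $J$, with product $c$.

The map $f$ factors through the smooth variety $\widetilde G_J=\{(X,y)\in G\times G/P_J;\ Xy=y\}$. Over $\widetilde G_J^{rs}$ the fibres are smooth and connected of dimension $r$. The regular element $X_0$ has finitely many fixed points on $G/P_J$. So the fibre $F=\Y_\si^L(X_0)$ over $(X_0,P_J)$ is open and closed in $\Y_\si(X_0)$. A small ball around $(X_0,P_J)$ meets $\widetilde G^{rs}_J$ in a connected set, so all the fibres over this set are homologous. Hence $\rho$ has rank at most $1$ on $H^{2r}(F,\Q)$. It suffices to show that $F$ has at least two irreducible components of dimension $r$.

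The variety $F$ depends only on the image of $X_0$ in the adjoint group of $L$. So we may assume that $G=L$ is semisimple and simply connected, and that $G_0\neq G$ is semisimple. Then $Z_G(X_0)$ has dimension $r$, its identity component is unipotent, and it contains a noncentral semisimple element. Hence $Z_G(X_0)/Z(G)$ is disconnected. We claim that this group acts simply transitively on the open subset $\{gB;\ g^{-1}X_0g\in B\dot cB\}$ of $F$. Equivalently, $B/Z(G)$ acts simply transitively on the set of conjugates of $X_0$ in $B\dot cB$.

Steinberg's section $\Sigma=U_{\alpha_{s_1}}\dot s_1\cdots U_{\alpha_{s_r}}\dot s_r$ meets each regular class once, and conjugation is a bijection $U\times\Sigma\to U\dot cU$ (see \cite[1.4 and 8.9]{Ste} and \cite{HL}). Next, $s(t)=t\,\alpha_s^\vee(\alpha_s(t))^{-1}$ for $t\in T$, and the simple coroots are a basis of the cocharacter lattice. So $c(t)=t$ only for $t\in Z(G)$. Thus $T/Z(G)$ acts simply transitively, by conjugation, on the double cosets $Ut\dot cU$ that make up $B\dot cB$. The claim follows.
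\end{proof}

The smallest example is a regular element of $Sp_4$ with eigenvalues $1,1,-1,-1$.

\section{Young modules for Weyl groups}\label{sec:young}

In this section and the next, $k$ is algebraically closed of characteristic $p>0$, and $\Oo$ is its Witt ring. A \emph{Young lattice} is a direct summand of a finite sum of modules $\Oo[W/W_J]$. Parabolic subgroups of $W$ are the conjugates of the $W_J$, and they are closed under intersection. By Mackey's formula, Young lattices and sums of Young modules are preserved by restriction to parabolic subgroups. They are also preserved by induction.

\begin{lemma}\label{lem:ext}
Every extension of a Young lattice by a Young lattice splits.
\end{lemma}

\begin{proof}
For finite $W$-sets $D,D'$ we have $\operatorname{Ext}^1_{\Oo W}(\Oo[D],\Oo[D'])=H^1(W,\Oo[D\times D'])$. By Shapiro's lemma this is a sum of groups $\operatorname{Hom}(\Gamma,\Oo)$ with $\Gamma$ finite, and these vanish.
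\end{proof}

We say that a Weyl group has \emph{type $A$} if all its irreducible factors do.

\begin{lemma}\label{lem:sylow}
If $p$ is good, then $W$ has a standard parabolic subgroup of type $A$ and of index prime to $p$.
\end{lemma}

\begin{proof}
We may assume that $W$ is irreducible and not of type $A$. In types $B_n$, $C_n$ and $D_n$, the subgroup $A_{n-1}$ has index a power of $2$. In types $G_2$ and $F_4$, take the trivial subgroup, of index $12$ and $1152$. In types $E_6$, $E_7$ and $E_8$, take $A_5$, $A_6$ and $A_7$, of index $2^33^2$, $2^63^2$ and $2^73^35$.
\end{proof}

We recall three standard facts about a direct summand $N$ of a permutation $kW$-module (see \cite{Bro} and \cite[Sections 3.11 and 5.5]{Ben}). For a $p$-subgroup $P$, let
\[
N(P)=N^P\Big/\sum_{Q\subsetneq P}\operatorname{Tr}_Q^PN^Q
\]
be the Brauer quotient. If $N=k[D]$, it has the fixed set $D^P$ as a basis.
\begin{enumerate}
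\item[(a)] The module $N$ lifts to a summand of a permutation lattice over $\Oo$, uniquely up to isomorphism. Let $\chi_N$ be the character of the lift.
\item[(b)] Among such summands, $N$ is determined by the Brauer characters of the $N_W(P)$-modules $N(P)$, for all $p$-subgroups $P$.
\item[(c)] If a $p$-element $c$ commutes with a $p'$-element $g$, then the Brauer character of $N(\langle c\rangle)$ at $g$ equals $\chi_N(cg)$.
\end{enumerate}
For symmetric groups, the use of Brauer quotients to study Young modules goes back to Erdmann \cite{Erd}.

\begin{proposition}\label{prop:independent}
If $p$ is good, then a sum $N$ of Young modules is determined by $\chi_N$. Hence the characters $\chi_Y$ are linearly independent.
\end{proposition}

\begin{proof}
Let $P$ be a $p$-subgroup, and let $W'$ be the smallest parabolic subgroup containing it. By Lemma \ref{lem:sylow}, $P$ lies in a parabolic subgroup of type $A$. So $W'$ is the product of the symmetric groups on the orbits of $P$, and their degrees are powers of $p$. The elements of $W'$ lying in no smaller parabolic subgroup are the products of one long cycle from each factor. They form a single conjugacy class of $p$-elements of $W'$. Let $c$ be one of them.

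We claim that the natural maps $N^{W'}\to N(P)$ and $N^{W'}\to N(\langle c\rangle)$ are surjective and have the same kernel. The claim passes to sums and summands of $kW'$-modules, so it suffices to check it for $k[W'/W'']$ with $W''$ parabolic. If $W''=W'$, both maps are isomorphisms. Otherwise neither $P$ nor $c$ fixes a coset, and both targets vanish.

Let $g\in N_W(P)$ be a $p'$-element. It normalizes $W'$ and preserves the class of $c$. So some $g'\in gW'$ commutes with $c$. The $p'$-part of $g'$ lies in the same coset, so we may take $g'$ to be a $p'$-element. Now $g$ and $g'$ act in the same way on $N^{W'}$. By the claim and (c), the Brauer character of $N(P)$ at $g$ is $\chi_N(cg')$. We conclude by (b). The $\chi_Y$ take integer values, so a linear relation among them would give two nonisomorphic sums with the same character.
\end{proof}

\section{The lattices $M_\si$}\label{sec:lattices}

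\subsection{A trace on the Hecke algebra}
Let $\mathcal A$ be the split Grothendieck group of evenly graded $\Oo W$-lattices. By the Krull--Schmidt theorem, it is a free $\Z[q^{\pm1}]$-module on the indecomposable lattices. Define a linear map $\kappa\colon H\to\mathcal A$ by $\kappa(\pC_w)=[M_w(\Oo)]$. By \eqref{eq:decompM}, we have $\kappa(\hC_\si)=[M_\si(\Oo)]$ for every word $\si$.

\begin{proposition}\label{prop:trace}
For all $a,b\in H$ we have $\kappa(ab)=\kappa(ba)$, and the character of $\kappa(a)$ is $\tau(a)$. Moreover,
\[
\kappa(T_J)=\Big(\sum_{u\in W_J}q^{\ell(u)}\Big)\big[\Oo[W/W_J]\big].
\]
\end{proposition}

\begin{proof}
We use the cyclic shift familiar from the theory of character sheaves. The map
\[
(X,x_0,\dots,x_\ell)\mapsto(X,x_1,\dots,x_\ell,Xx_1)
\]
is an isomorphism $\Y_{(s_1,\dots,s_\ell)}\to\Y_{(s_2,\dots,s_\ell,s_1)}$ over $G$. Hence it identifies the monodromy representations. As the $\hC_\si$ span $H$, the map $\kappa$ is a trace. By \eqref{eq:decompM} over $\C$, the character of $M_\si$ is $\tau(\hC_\si)$. This gives the second assertion.

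Let $w_J$ be the longest element of $W_J$. Then $\Omega_{w_J}$ is smooth, and $\pC_{w_J}=T_J$. For $X\in T^{rs}$, the variety $\Y_{w_J}(X)$ is the disjoint union of the $\dot\sigma P_J/B$ with $\sigma\in W/W_J$, independently of $X$. The normalizer of $T$ permutes these components. The stabilizer of $P_J/B$ lies in the connected group $L_J$, so it acts trivially on $H^*(P_J/B)$.
\end{proof}

\begin{corollary}\label{cor:typeA}
If $W$ has type $A$, then each $\kappa(a)$ is a $\Q(q)$-linear combination of the classes $[\Oo[W/W_J]]$. In particular, each $M_\si(\Oo)$ is a Young lattice.
\end{corollary}

\begin{proof}
The algebra $\Q(q)\otimes H$ is split semisimple. For $S_n$, the value of $\chi^\lambda$ at the element $T_J$ of the subgroup $S_\mu$ is $K_{\lambda\mu}\sum_{u\in S_\mu}q^{\ell(u)}$, and the Kostka matrix $(K_{\lambda\mu})$ is invertible. So the $T_J$ span $\Q(q)\otimes H$ modulo commutators, and the same follows for products of symmetric groups. This proves the first assertion. Comparing coefficients in $\mathcal A$, we see that every indecomposable summand of $M_\si(\Oo)$ occurs in some $\Oo[W/W_J]$.
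\end{proof}

\subsection{Restriction to parabolic subgroups}
For Hessenberg varieties, complex coefficients and $W_J$ of type $A$, the analogue of the next statement is due to Liao--Precup--Shareshian \cite{LPS}.

\begin{proposition}\label{prop:restriction}
Let $L=L_J$. The restriction of $M_\si$ to $W_J$ has a filtration whose quotients are shifts of lattices $M^L_{\underline r}$, for words $\underline r$ in $J$.
\end{proposition}

\begin{proof}
Let $\mu$ be a dominant cocharacter with centralizer $L$. The components of its fixed locus on $\B$ are the $L\dot vB/B$ with $v\in{}^JW$, and their attracting sets are the $P_J\dot vB/B$. Each component is $L$-equivariantly identified with the flag variety $\B^L$, with $\dot vB$ as base point.

Let $s\in S$, and consider the line of type $s$ through $\dot vB$. If $vs\in{}^JW$, then $\mu$ has only the fixed points $\dot vB$ and $\dot v\dot sB$ on this line, and both correspond to the base point of $\B^L$. Otherwise $vs=rv$ with $r\in J$, and the line is the line of type $r$ through the base point of $\B^L$. The lines through the other fixed points are $L$-translates of these.

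Let $\Y$ be the restriction of $\Y_\si$ to $T^{rs}$. By the above, its $\mu$-fixed locus is a disjoint union indexed by the sequences $\underline v=(v_0,\dots,v_\ell=v_0)$ in ${}^JW$ with $v_i\in\{v_{i-1},v_{i-1}s_i\}$. The piece of $\underline v$ is the restriction of $\Y^L_{\underline r}$ to $T^{rs}$, where $\underline r$ lists those $v_is_iv_i^{-1}$ that lie in $J$. Its attracting set is defined by the conditions $x_i\in P_J\dot v_iB/B$. Since $\Y$ is smooth, the attracting set is an affine bundle over the piece \cite{BB}. Its rank is the number of $i$ with $\langle v_i\alpha_{s_i},\mu\rangle<0$.

The attracting sets are stable under the normalizer of $T$ in $L$. When they are listed compatibly with the Bruhat order, their partial unions are closed. Their fibrewise compactly supported cohomology is a shift of $M^L_{\underline r}$ and lies in even degrees. So the long exact sequences break into $W_J$-equivariant short ones.
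\end{proof}

\subsection{Coxeter words}
The next sequence is the usual presentation of the Picard group of the toric variety of the Weyl chambers. We derive it directly.

\begin{lemma}\label{lem:pic}
Let $G$ be adjoint with root lattice $Q$, and let $\si$ be a Coxeter word of $S$. There is an exact sequence of $kW$-modules
\[
0\to k\otimes Q\to\bigoplus_{s\in S}k[W/W_{S\setminus\{s\}}]\to M_\si^2(k)\to0 .
\]
\end{lemma}

\begin{proof}
Put $W_i=W_{S\setminus\{s_i\}}$. By Corollary \ref{cor:flowup}, the kernel of the surjection $k\otimes\mathcal M^2\to M^2_\si(k)$ is $k\otimes R^2=k\otimes Q$. There are $|W/W_i|-1$ elements whose only right descent is $s_i$. Hence $\mathcal M^2$ has rank $\sum_i|W/W_i|$.

The locus $x_{i-1}=x_i$ in $\Y_\si(X)$ is the variety of the word with $s_i$ omitted. It is a disjoint union of smooth divisors $D_{i,\sigma}$, one over each $T$-fixed point $\sigma\in W/W_i$ of $G/P_{S\setminus\{s_i\}}$. At the constant gallery $w$, the equivariant class of $D_{i,\sigma}$ restricts to $-w\alpha_{s_i}$ if $w\in\sigma$, and to $0$ otherwise. So $W$ permutes these classes. They are linearly independent over $k$, because for each $w$ the roots $w\alpha_{s_i}$ form a basis of $Q$. Hence they form a basis of $k\otimes\mathcal M^2$.
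\end{proof}

\begin{proposition}\label{prop:bad}
If $p$ is bad, then there is a Coxeter word $\si$ of some $J\subset S$ such that $M^2_\si(k)$ is not a sum of Young modules.
\end{proposition}

\begin{proof}
The Dynkin diagram of $G$ contains a subdiagram $J$ that appears together with $p$ in the following table, where $h$ is the Coxeter number.
\[
\begin{array}{c|c|c|l}
J&p&h&\text{exponents}\\\hline
B_2&2&4&1,3\\
D_4&2&6&1,3,3,5\\
G_2&2,3&6&1,5\\
F_4&3&12&1,5,7,11\\
E_6&3&12&1,4,5,7,8,11\\
E_8&5&30&1,7,11,13,17,19,23,29
\end{array}
\]
Let $\si$ be a Coxeter word of $J$, with product $c$, and let $L=L_J$. The variety $\Y^L_\si(X)$ is open and closed in $\Y_\si(X)$, so $M_\si^L$ is a summand of the restriction of $M_\si$ to $W_J$. We may therefore assume that $J=S$ and that $G$ is adjoint.

In each row, $p$ divides $h$ and divides no exponent. So the unique subgroup $P$ of order $p$ of $\Gamma=\langle c\rangle$ has no nonzero fixed vector in $Q$. It follows that $\Gamma$ meets every proper parabolic subgroup in a $p'$-group. Hence $k[W/W_I]$ is projective over $k\Gamma$ for all $I\subsetneq S$. Also $\sum_{g\in P}g$ kills $Q$, so $k\otimes Q$ has no nonzero projective summand over $k\Gamma$.

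Suppose that $M_\si^2(k)$ is a sum of Young modules. Then its restriction to $\Gamma$ is the sum of a trivial module and a projective module. Write $\Gamma=\Gamma_p\times\Gamma'$, where $\Gamma_p$ is the Sylow $p$-subgroup. The projective cover of the trivial $k\Gamma$-module is $k\Gamma_p$. By Lemma \ref{lem:pic} and Schanuel's lemma, $k\otimes Q$ is a sum of copies of the augmentation ideal of $k\Gamma_p$.

Hence $\Gamma'$ acts trivially on $k\otimes Q$, and so on $Q$, since its order is prime to $p$. Thus $h$ is a power of $p$, and $h-1$ divides the rank. The first condition leaves only $B_2$, where the second fails.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:leading}, an element of $M_\si(k)^{W_J}$ is determined by its coordinates at the $J$-good galleries. By Corollary \ref{cor:basis}, the dimension of $M_\si(k)^{W_J}$ is therefore at most that of $H^*(\Y_\si(X_J),k)$. Propositions \ref{prop:injective} and \ref{prop:count} now give
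\begin{equation}\label{eq:field}
\rho\colon H^*(\Y_\si(X_J),k)\xrightarrow{\ \sim\ }M_\si(k)^{W_J},\qquad\Poin(M_\si(k)^{W_J})=\chi^J(\hC_\si).
\end{equation}

If $\si$ is a reduced word for $w$, then $K_w$ is a summand of $f_*k$. The vanishing in odd degrees, the factorization of the monodromy and the isomorphism in \eqref{eq:field} all pass to this summand. Finally, consider the linear map on $H$ that sends $\pC_w$ to $\Poin(M_w(k)^{W_J})$. By \eqref{eq:decompM} and \eqref{eq:field}, it agrees with $\chi^J$ on every $\hC_\si$. So it equals $\chi^J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Item (1) follows from Corollary \ref{cor:basis} and Proposition \ref{prop:count}. Item (3) is Proposition \ref{prop:nonlevi}.

For item (2), let $\Y$ stand for $\Y_\si$, or for $\Y_w$ with $\Omega_w$ smooth. By Corollary \ref{cor:basis} and Theorem \ref{thm:main}, the varieties $\Y(X)$ and $\Y(X_J)$ have no odd cohomology over any field. So their integral homology groups are free, and the integral monodromy factors through $W$. The transpose of $\rho$ induces a map from the coinvariants,
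\[
H_*(\Y(X),\Z)_{W_J}\to H_*(\Y(X_J),\Z).
\]
By \eqref{eq:field} and Theorem \ref{thm:main}, it becomes an isomorphism after tensoring with any field. So it is surjective, and it splits because the target is free. Its kernel is finitely generated and vanishes over every field, hence is zero. Applying $\operatorname{Hom}(-,A)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:young}]
If (2) holds, then every $M_\si(k)$ is a sum of Young modules by \eqref{eq:decompM}. So $p$ is good by Proposition \ref{prop:bad}.

Conversely, let $p$ be good, and take $W_J$ as in Lemma \ref{lem:sylow}. By Proposition \ref{prop:restriction} and Corollary \ref{cor:typeA}, the restriction of $M_\si(\Oo)$ to $W_J$ is filtered by Young lattices. By Lemma \ref{lem:ext} it is a Young lattice. The index of $W_J$ is invertible in $\Oo$, so $M_\si(\Oo)$ is a summand of the lattice induced from this restriction. Hence $M_\si(\Oo)$ is a Young lattice for $W$. Taking for $\si$ a reduced word for $w$, we see that $M_w(\Oo)$ is one too. Its reduction is $M_w(k)$ by Proposition \ref{prop:parity}(3). This proves (2).

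The character of $M_w(\Oo)$ is $\sum_Y m_{Y,w}(q)\chi_Y$ by the uniqueness of lifts, and it is $\tau(\pC_w)$ by Proposition \ref{prop:trace}. The $\chi_Y$ are linearly independent by Proposition \ref{prop:independent}.

Finally, let $W=S_n$. The multiplicity of the lift of $Y^\lambda$ in $\kappa(a)$ and the pairing $\langle\ch(a),\ch L(\lambda)\rangle$ are both traces in $a$. For $W_J=S_\mu$ we have $\ch(T_J)=h_\mu\sum_{u\in S_\mu}q^{\ell(u)}$. So both traces take the value $\dim L(\lambda)_\mu\sum_{u\in S_\mu}q^{\ell(u)}$ at $T_J$. As in Corollary \ref{cor:typeA}, they are equal.
\end{proof}

\section{Further directions}\label{sec:questions}

\subsection{Bad primes}
At a bad prime, Theorem \ref{thm:main} still gives the parabolic invariants of $M_w(k)$. Proposition \ref{prop:trace} shows that its isomorphism class depends only on $\pC_w$ modulo commutators. We have not identified its indecomposable summands.

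\begin{Question}
Which indecomposable $kW$-modules occur in the $M_w(k)$ when $p$ is bad?
\end{Question}

\subsection{Haiman's conjecture}
Haiman \cite{Hai} conjectured that $\ch(\hC_w)$ is $h$-positive for every $w\in S_n$. By Corollary \ref{cor:typeA}, $\ch(\pC_w)$ is $h$-positive exactly when each graded piece of $M_w(k)$ is a sum of whole permutation modules $k[S_n/S_\mu]$. Theorem \ref{thm:young} shows only that it is a summand of such a sum, so our results do not prove the conjecture.

\end{document}
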